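\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\calS}{{\cal S}}
\newcommand{\nxt}{\textsf{next}}
\newcommand{\Idle}{\textsf{M}}
\newcommand{\Energy}{\textsf{E}}
\newcommand{\myparagraph}[1]{{\medskip\noindent{\bf #1}}}

\title{Minimum-Gap Scheduling in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of scheduling $n$ unit jobs with release times and deadlines on one
processor so that the schedule has as few gaps as possible. The best running time published
for this problem is $O(n^4)$, obtained by Baptiste, Chrobak and D\"urr in 2007, and whether
it can be improved has been an open question. We give a deterministic algorithm that
computes an optimal schedule in time $O(n^2\log^2 n)$. The same bound holds for
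minimum-energy scheduling in the power-down model, with any wake-up cost. For preemptive
jobs of total length $P$ the running time is $O(nP\log^2 n)$.

The algorithm rests on a structural result: every instance is equivalent to a problem of
covering points on a line by intervals, in which no jobs appear at all. We reach this problem
by eliminating the jobs one at a time, and we show that one elimination can be carried out
in near-linear time. The equivalence also implies that the minimum idle time is a convex
function of the number of times the processor is allowed to sleep.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

In \emph{minimum-gap scheduling} we are given $n$ unit jobs with release times and deadlines,
and we look for a feasible one-processor schedule with the fewest idle periods, or \emph{gaps}.

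The problem comes from power management. A processor that is on uses one unit of energy per
time slot, and a sleeping processor uses none but needs $L$ units to wake up. A gap of length
$\lambda$ thus costs $\min(\lambda,L)$, and for $L=1$ the cost of a schedule is its number of gaps.
Irani and Pruhs~\cite{IP05} asked whether minimum-energy schedules can be found in polynomial
time. Baptiste~\cite{Bap06} gave an $O(n^7)$-time dynamic program for unit jobs and $L=1$.
Baptiste, Chrobak and D\"urr~\cite{BCD12} then obtained time $O(n^4)$ for unit jobs and $O(n^5)$ for
preemptive jobs of any length, in both cases for all $L$, and they asked for faster algorithms.
Chrobak, Golin, Lam and Nogneng~\cite{CGLN}, in their systematic study of scheduling with gaps,
put the question of beating $O(n^4)$ for unit jobs first among their open problems.

The faster algorithms in the literature either restrict the instance or give up optimality.
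For agreeable deadlines, energy can be minimized in time $O(n^2)$~\cite{ABC14}.
The number of gaps can be approximated within a factor of $2$ in time $O(n^2\log n)$~\cite{CFHKLN17}.
The total energy, including that spent on executing jobs, can be approximated in time $O(n\log n)$
within a factor of $2$~\cite{ISG07}, and even $35/18$~\cite{AKK21}.
On several processors the problem is polynomial for unit jobs~\cite{DGHSZ07} and
NP-hard for jobs of arbitrary length~\cite{Bid26}.

We answer the question from~\cite{BCD12,CGLN} by lowering the exponent from $4$ to $2$.
Our results are as follows.
\begin{itemize}
\item In Sections~\ref{sec:routes} and~\ref{sec:elim} we prove that any instance can be turned
into an equivalent interval covering problem. The key step removes the job with the earliest
deadline, together with one time slot, and makes up for it by changing the intervals.
\item In Section~\ref{sec:gaps} we implement this step in time $O(n\log^2 n)$. This gives an
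$O(n^2\log^2 n)$-time algorithm for minimum-gap scheduling of unit jobs. Up to one
logarithmic factor, this is the worst-case time of the $2$-approximation in~\cite{CFHKLN17}.
\item In Section~\ref{sec:energy} we obtain the same running time for minimum-energy scheduling,
for every $L$. Both algorithms extend to preemptive jobs of total length $P$, with
running time $O(nP\log^2 n)$.
\item In Section~\ref{sec:budget} we consider a processor that may sleep in at most $g$ gaps.
We show that the least time it must spend on but idle is convex in $g$, for jobs of any length.
\end{itemize}
The bounds for unit jobs do not depend on the length of the time horizon or on $L$.
The bound for longer jobs is pseudo-polynomial; it improves on $O(n^5)$ when $P=o(n^4/\log^2 n)$.

As observed in~\cite{CGLN}, the continuous analogue of minimum-gap scheduling is an interval
problem that a greedy algorithm solves. Our reduction shows that the discrete problem is also of
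this kind, once the right intervals have been computed. To compute them we maintain a table with one row
for each starting point and one column for each number of gaps, and we update it for each job
in order of deadlines. This outline is shared with~\cite{BCD12}. The difference is that all rows
of our table are orbits of one monotone map. As a result, each new row can be spliced together
from three pieces of existing rows, and its entries never need to be computed individually.

The reformulation in Section~\ref{sec:routes} is a version of the \emph{skeletons} of Antoniadis,
Kumar and Kumar~\cite{AKK21}, who used them for approximation, and the packing argument in
Lemma~\ref{lem:routes} appears in their work as well. The form of the elimination step was
suggested by Viennot's shadow lines~\cite{Vie77} and by Tiskin's work on unit-Monge
matrices~\cite{Tis15}, although our proofs use neither.

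%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

Time consists of unit \emph{slots}, indexed by integers. An instance has $n\ge 2$ jobs. Job $j$ has an
integer release time $r_j$, deadline $d_j$ and length $p_j\ge 1$, and it must be executed in $p_j$
slots of its \emph{window} $[r_j,d_j]$. A schedule executes at most one job in each slot.
A slot is \emph{busy} or \emph{idle} according to whether a job is executed in it, and a \emph{gap} is a
maximal interval of idle slots between two busy slots. We assume that the instance is feasible,
which can be tested with the earliest-deadline-first rule (EDF).

Let $P=\sum_j p_j$. We replace each job $j$ by $p_j$ unit jobs with the same window. From now on
all jobs have unit length; there are $P$ of them, with at most $n$ different windows.
The main case is $P=n$. Release times and deadlines need not be distinct.
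Arithmetic operations on numbers of the size of those in the input take unit time.

\paragraph{Objective functions.}
For an integer $g\ge 0$, let $\Idle(g)$ be the minimum, over all schedules, of the total length of
the gaps that remain after the $g$ longest ones are discarded. This is the least time that the processor is
on but idle, if it may sleep in $g$ gaps. The minimum number of gaps is the smallest $g$ with $\Idle(g)=0$.
As in~\cite{BCD12}, the \emph{energy} of a schedule is the sum of $\min(\lambda,L)$ over its gap lengths $\lambda$;
the remaining energy costs are the same for all schedules. The minimum energy is therefore
\begin{equation}
\Energy(L) \;=\; \min_{g\ge 0}\,\{\Idle(g)+Lg\}.
\label{eq:energy}
\end{equation}

\paragraph{Matchings.}
We use two classical facts. First, EDF finds a maximum matching between unit jobs and any given
set of slots~\cite{Glo67}. Second, if a bipartite graph has a matching that covers a set $U$ on one side and
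a matching that covers a set $V$ on the other side, then the union of these matchings contains one that covers
$U\cup V$~\cite{MD58}. It is found in linear time by going through the paths and cycles of the union.

\paragraph{Persistent sequences.}
We will store sequences of $O(n)$ pairs (position, slack), with increasing positions and positive slacks.
We need to read the $i$th term, to find the first term whose position is at least a given number, and to find the first term of slack $1$.
We also need to cut out a contiguous subsequence, to concatenate two sequences, and to add a constant to all positions
or to all slacks of a sequence. A balanced tree supports each operation in time $O(\log n)$, if its
nodes store subtree sizes, minimum slacks and pending additions. With path copying (see~\cite{DSST89}) the
operations take the same time and leave their arguments intact.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

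\section{Replacing Schedules by Routes}
\label{sec:routes}

We first move to a model in which jobs need not be executed. They are only a resource, used
to fill the slots in which the processor stays on.

\paragraph{Systems and routes.}
A \emph{system} $\calS$ consists of
\begin{itemize}
\item \emph{positions} $0,1,\ldots,X$, with slot $y$ lying between positions $y-1$ and $y$;
\item a non-decreasing map $\nu$ from positions to positions, with $\nu(x)\ge x$;
\item a set of unit jobs, where job $j$ has a window $(\ell_j,h_j]=\{\ell_j+1,\ldots,h_j\}\subseteq[1,X]$.
\end{itemize}
Jobs with empty windows are always dropped. A \emph{route} starts at position $0$ and makes moves
of two kinds. A \emph{step over slot $y$} goes from $y-1$ to $y$. A \emph{jump} goes from a position $x$ to
any position in $[x,\nu(x)]$. A step may be \emph{served} by a job whose window contains its slot, and each job
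serves at most one step. The \emph{cost} of a route is the number of its unserved steps.
Let $\Idle_\calS(g)$ be the minimum cost of a route that ends at $X$ and has at most $g$ jumps.
A route can be \emph{truncated} so that it ends at any earlier position; this adds no jumps or steps.

\paragraph{The initial system.}
Shift the time so that $\min_j d_j=1$, and let $X=\max(0,\max_j r_j)$. The system $\calS_0$ has positions
$0,\ldots,X$ and the jobs of the instance, with windows $[r_j,d_j]\cap[1,X]$. We set $\nu(X)=X$ and, for $x<X$,
\[
\nu(x) \;=\; \min\{X,\ \max\{x+1,\ D(x)-1\}\},
\qquad\text{where } D(x)=\min\{d_j : r_j>x\}.
\]
The number $D(x)-1$ is the largest $y$ for which $(x,y]$ contains no window $[r_j,d_j]$. A jump thus represents
a period of sleep. The term $x+1$ only serves to make $\nu(x)>x$.

\begin{lemma}\label{lem:routes}
$\Idle_{\calS_0}(g)=\Idle(g)$ for all $g$. Moreover, given the jumps of a route to $X$ that has cost $c$ and $g=O(n)$ jumps,
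we can compute in time $O(P\log n)$ a schedule whose gaps, apart from the $g$ longest, have total length at most $c$.
\end{lemma}

\begin{proof}
Take a schedule that attains $\Idle(g)$. Its first busy slot is at most $1$ and its last busy slot is at least
$\max_j r_j$, so each slot of $[1,X]$ is busy or lies in a gap. No gap contains a window. We can therefore
jump over the parts of the $g$ longest gaps that lie in $[1,X]$ and step over all other slots, serving each busy
slot by the job executed in it. This route has cost at most $\Idle(g)$.

Conversely, take a route to $X$ with cost $c$ and $g$ jumps. If the slots passed by a jump from $x$ include a whole window
$[r_j,d_j]$, then the jump goes to $x+1$ and $r_j=d_j=x+1$. Job $j$ cannot serve any other slot, so we
replace this jump by a step served by $j$. Now none of the intervals passed by the jumps contains a window,
and neither does $(-\infty,0]$ or $[X+1,\infty)$.

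The served slots are matched to jobs, and by feasibility all jobs can be matched to slots. By~\cite{MD58} there is a
schedule of all jobs in which every served slot is busy. We rearrange it inside each interval $I$ listed above.
The jobs executed in $I$ and released before $I$ are packed at the left end of $I$, in their present order.
The other jobs executed in $I$ have deadlines after $I$, and they are packed at its right end, in their present order.
Jobs of the first kind move only left and jobs of the second kind move only right, so the schedule remains feasible.

The idle slots of the two infinite intervals now belong to no gap, and the idle slots passed by one jump are consecutive.
So at most $g$ gaps contain slots passed by jumps. All other gaps consist of slots of unserved steps, and
their total length is at most $c$.

The two matchings are computed by EDF, skipping the slots in which no job is available. This takes
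time $O(P\log n)$, and the rest takes linear time.
\end{proof}

\paragraph{Anchors.}
The number $X$ can be huge, but the map $\nu$ has a simple form outside a small set of positions.
Let $H$ be the smallest right end $h_j$ of a window in $\calS$, or $H=X$ if there are no jobs.
Let $A$ be a set of positions, called \emph{anchors}, that contains $0$, $X$ and all left ends $\ell_j$.
For $x<X$, let $\nxt(x)$ be the smallest anchor larger than $x$. The system is \emph{regular}, with anchors $A$, if
\begin{description}
\item[(A1)] $\nu(x)\ge\nxt(x)$ for all $x<X$, and
\item[(A2)] for all $y\notin A$, either $\nu(y)=\nu(y-1)$ or $\nu(y)=\nu(y-1)+1\le H$.
\end{description}
The \emph{orbit} of a position $x$ is the sequence $x,\nu(x),\nu^2(x),\ldots$\,. By (A1), it reaches $X$ within its first $|A|$ terms.

\begin{lemma}\label{lem:initial}
The system $\calS_0$ is regular, with at most $2n+2$ anchors.
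\end{lemma}

\begin{proof}
Let $A$ consist of $0$, $X$, and all numbers $r_j-1$ and $r_j$ that lie in $[0,X]$. For $x<X$, let $r$ be the first release time after $x$.
If $r=x+1$ then $\nxt(x)=x+1\le\nu(x)$. Otherwise $\nxt(x)=r-1\le D(x)-1$, so again (A1) holds.
If $y\notin A$ then no job is released at $y$ or $y+1$. Thus $D(y-1)=D(y)\ge y+2$, which gives $\nu(y)=\nu(y-1)$.
\end{proof}

\paragraph{Normal routes.}
A route is \emph{normal} if each of its jumps goes from some $x$ all the way to $\nu(x)$, and each jump that does not
directly follow another jump starts at an anchor. All jumps of a normal route start on orbits of anchors.

\begin{lemma}\label{lem:normal}
In a regular system, a route to $X$ can be made normal without increasing its cost or its number of jumps.
\end{lemma}

\begin{proof}
We process the jumps from left to right. Let $c$ be the end of the last processed jump, with $c=0$ initially,
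and let the next jump go from $y\ge c$ to $z$.

Suppose that $y>c$ and $y\notin A$, so that the jump is preceded by a step over $y$. If $z\le\nu(y-1)$, we replace the step and the jump
by a jump from $y-1$ to $z$. Otherwise (A2) gives $z=\nu(y-1)+1\le H$, and we replace them by a jump from $y-1$ to $z-1$ followed by a step over $z$.
If a job $j$ served the old step then it can serve the new one, because $\ell_j<y\le z\le H\le h_j$.
We repeat this until the jump starts at
\begin{equation}
a \;=\; \max\{c,\ \text{the largest anchor that is at most } y\},
\label{eq:normalize}
\end{equation}
where $y$ is its original start. We then extend the jump to $\nu(a)$ and delete the later moves that end at or before $\nu(a)$.
If a later jump starts before $\nu(a)$ and ends after it, we let it start at $\nu(a)$, which is allowed since $\nu$ is non-decreasing.
\end{proof}

The jumps of the resulting route are easy to compute from the jumps of the given one. We skip each jump that ends at or before $c$, and for every other
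jump we apply~(\ref{eq:normalize}) and set $c=\nu(a)$. This evaluates $\nu$ only on orbits of anchors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Eliminating One Job}
\label{sec:elim}

Let $\calS$ be a regular system with anchors $A$. Let $k$ be a job whose window ends first, and denote this window by $(\ell,h]$, so that $h=H$.
We construct a system $\calS'$ without job $k$ such that $\Idle_{\calS'}=\Idle_\calS$.

The idea is to spend $k$ in advance on slot $\ell+1$, and to delete this slot. This alone would lose something, since a route
that jumps over slot $\ell+1$ can keep $k$ for later. We make up for the loss by lengthening the jumps along which such routes travel.
Other routes can use the longer jumps too, and the main point of the proof is that they gain nothing by it.

\paragraph{The construction.}
Define two maps on positions,
\[
\kappa(x)=\begin{cases} x & \text{if } x\le \ell,\\ x-1 & \text{if } x>\ell,\end{cases}
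\qquad\qquad
\mu(x)=\begin{cases} x & \text{if } x<h,\\ x-1 & \text{if } x\ge h.\end{cases}
\]
Let $S$ consist of the positions $0,\ldots,\ell$ and of all positions on the orbits of anchors $a\le\ell$.
Let $s(x)$ be the largest element of $S$ that is at most $x$.

The system $\calS'$ has positions $0,\ldots,X-1$ and anchors $A'=\kappa(A)$. Each job $j\ne k$ gets the window $(\kappa(\ell_j),h_j-1]$.
Slot $z$ of $\calS'$ \emph{corresponds} to slot $z$ of $\calS$ if $z\le\ell$, and to slot $z+1$ otherwise. A slot is in the new window
of $j$ exactly when the corresponding slot is in the old one. The new map is
\begin{equation}
\nu'(x) \;=\;
\begin{cases}
\mu(\nu(x)) & \text{if } x<\ell,\\[2pt]
\max\{\,\nu(x+1)-1,\ \ \mu(\nu(s(x)))\,\} & \text{if } \ell\le x\le X-1.
\end{cases}
\label{eq:newmap}
\end{equation}
One can think of a position $x\ge\ell$ of $\calS'$ as standing for two situations in $\calS$: being at $x+1$, and being at $s(x)$ with one job to spare.
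The first term of the maximum is a jump from $x+1$. The second term is a jump from $s(x)$, followed by a step served by the spare job if the jump ends before $h$.

For example, let $X=9$ and $A=\{0,3,8,9\}$, let $\nu(x)=\nxt(x)$ for $x<9$, and let $k$ be the only job, with window $(0,9]$.
Then $S=A$, and the values of $\nu'$ at $0,\ldots,8$ are $3,3,7,8,8,8,8,8,8$. In both systems the minimum costs with
$0$, $1$ and $2$ jumps are $8$, $3$ and $0$.

We will use two properties of $S$, valid for $\ell\le x<X$:
\begin{description}
\item[(S1)] $s(x)\ge\ell$ and $\nu(s(x))\in S$;
\item[(S2)] no element of $S$ lies strictly between $\nu(s(x))$ and $\nu(x+1)$.
\end{description}
Property (S1) holds because $\ell$ is an anchor. For (S2), let $w\in S$ with $w>\nu(s(x))$. Then $w>\ell$, so $w=\nu(z)$ for some $z\in S$.
As $\nu$ is non-decreasing, $z>s(x)$. Hence $z\ge x+1$ and $w\ge\nu(x+1)$.

\begin{lemma}\label{lem:regular}
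$\calS'$ is a regular system with anchors $A'$.
\end{lemma}

\begin{proof}
All values of $\nu'$ are at most $X-1$, and $\nu'(X-1)=X-1$. Both cases of~(\ref{eq:newmap}) are non-decreasing in $x$, and if $\ell\ge 1$ then
$\nu'(\ell-1)\le\mu(\nu(\ell))\le\nu'(\ell)$. So $\nu'$ is non-decreasing. The set $A'$ contains $0$, $X-1$ and the left ends of all new windows.

We check (A1), which also gives $\nu'(x)\ge x$. If $x<\ell$ then $a=\nxt(x)\le\ell<h$, so $a\in A'$ and $\nu'(x)\ge\mu(a)=a$.
If $\ell\le x<X-1$ then, for $a=\nxt(x+1)$, we have $a-1\in A'$ and $\nu'(x)\ge a-1>x$.

We now check (A2). The new value of $H$ is at least $h-1$. Let $y\notin A'$; in particular $y\ne\ell$.
If $y<\ell$ then $y\notin A$. By (A2) for $\calS$, the values $\mu(\nu(y-1))$ and $\mu(\nu(y))$ are either equal, or they are
consecutive and smaller than $h$.

If $y>\ell$ then $y+1\notin A$, and by~(\ref{eq:newmap}) we have $\nu'(y-1)\ge\nu(y)-1$. Call a number \emph{small} if it is at most $\nu'(y-1)$,
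or if it equals $\nu(y)$ and $\nu(y)<h$. It is enough to show that both terms of the maximum defining $\nu'(y)$ are small.
The term $\nu(y+1)-1$ is small by (A2) for $\calS$. If $y\notin S$, the second term is the same as for $y-1$.
If $y\in S$, it equals $\mu(\nu(y))$, which is small by the definition of $\mu$.
\end{proof}

\begin{lemma}\label{lem:elim}
$\Idle_{\calS'}(g)=\Idle_\calS(g)$ for all $g$.
\end{lemma}

\begin{proof}
A system has a route of cost at most $m$ exactly when, after adding $m$ jobs whose windows contain all slots, it has a route of cost $0$ with the same jumps.
Adding such jobs to $\calS$ preserves regularity and the choice of $k$, does not change $\nu'$, and adds $m$ such jobs to $\calS'$.
It is thus enough to prove that $\calS$ has a route to $X$ of cost $0$ with at most $g$ jumps if and only if $\calS'$ has such a route to $X-1$.
In the rest of the proof all steps are served.

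\smallskip
$(\Rightarrow)$ Take a normal route to $X$ in $\calS$, which exists by Lemma~\ref{lem:normal}. Its \emph{head} is the part before the first step over a slot larger than $\ell$,
or the whole route if there is no such step. If this step exists and its slot is at most $h$, we can assume that $k$ serves it.
Indeed, if it is served by $j\ne k$, we give it to $k$, and we give to $j$ the later step served by $k$, if any. This is possible since $h_j\ge h$.
In all cases $k$ serves no other step.

We copy the head to $\calS'$, replacing each position $x$ by $\mu(x)$. Its steps are over slots at most $\ell$, and they stay as they are.
Each maximal sequence of consecutive jumps in the head starts at an anchor $a\le\ell$, so each jump starts at some $x\in S$. We need $\mu(\nu(x))\le\nu'(\mu(x))$.
For $x<\ell$ this is the first case of~(\ref{eq:newmap}). For $\ell\le x<h$ it follows from the second term of the maximum, since $s(x)=x$.
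For $x\ge h$ it follows from the first term, since $\nu'(x-1)\ge\nu(x)-1=\mu(\nu(x))$.

Let the head end at $x$. If $\ell\le x<h$, the next move is the step to $x+1$ served by $k$, and we omit it.
Otherwise $x\ge h$ and $\mu(x)=x-1$. In both cases the two routes are now at positions $y>\ell$ and $y-1$, for some $y$.
We copy the rest of the route with all positions decreased by $1$. The steps are then over corresponding slots and keep their jobs.
The jumps are allowed because $\nu'(z-1)\ge\nu(z)-1$ for all $z>\ell$. The new route ends at $X-1$.

\smallskip
$(\Leftarrow)$ Consider a route in $\calS'$ that ends at $x$, has $g$ jumps, and uses a set $J$ of jobs. We prove by induction on its number of moves
that $\calS$ has the following routes, each with at most $g$ jumps and using only jobs from $J\cup\{k\}$:
\begin{description}
\item[(a)] if $x\ge\ell$, a route $R$ that ends at $x+1$;
\item[(b)] a route $Q$ that ends at $s(x)$ and leaves some job of $J\cup\{k\}$ unused.
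\end{description}
Part (a) for $x=X-1$ then completes the proof. The following observation lets us spend the unused job:
\begin{equation}
\text{if $\max(x,\ell)\le y<h$, then slot $y+1$ of $\calS$ is in the window of every job of $J\cup\{k\}$.}
\label{eq:spare}
\end{equation}
This is clear for $k$. A job $j\in J$ serves a slot $z\le x$ of $\calS'$, and the corresponding slot of $\calS$ is at most $x+1$. So $\ell_j<y+1\le h\le h_j$.

For the empty route, $Q$ is empty, and if $\ell=0$ then $R$ is one step served by $k$. Now assume that we have $Q$ and, if $x\ge\ell$, also $R$.
We extend the route in $\calS'$ by one move and construct the new routes $Q'$ and $R'$.

\emph{Case 1: a step from $x<\ell$ to $x+1$, served by $j$.} Here $s(x)=x$ and $s(x+1)=x+1$. Let $Q'$ be $Q$ followed by the same step, served by $j$.
If $x+1=\ell$, let $R'$ be $Q'$ followed by a step served by the unused job, which is possible by~(\ref{eq:spare}).

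\emph{Case 2: a step from $x\ge\ell$ to $x+1$, served by $j$.} Let $R'$ be $R$ followed by a step over the corresponding slot $x+2$, served by $j$.
If $x+1\notin S$, let $Q'=Q$. If $x+1\in S$, let $Q'=R$. This route ends at $x+1=s(x+1)$, and it does not use $j$.

\emph{Case 3: a jump from $x$ to $x'\le\nu'(x)$.} Let $t=\nu(s(x))$, and let $\bar Q$ be $Q$ followed by a jump to $t$. By~(\ref{eq:newmap}) there are two possibilities.

Suppose first that $x'\le\mu(t)$. Then $s(x')\le t$, and we get $Q'$ by truncating $\bar Q$. If $x'\ge\ell$, we also need $R'$.
For $x'<t$ we get it by truncating $\bar Q$ at $x'+1$. For $x'=t$ we have $\mu(t)=t$, that is $t<h$. By~(\ref{eq:spare}) we can then extend
$\bar Q$ by a step served by the unused job, and this gives $R'$.

Otherwise $x\ge\ell$ and $x'+1\le\nu(x+1)$. Let $R'$ be $R$ followed by a jump from $x+1$ to $x'+1$.
Since $x'<\nu(x+1)$, property (S2) gives $s(x')\le t$, so once more we get $Q'$ by truncating $\bar Q$.
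\end{proof}

After at most $P$ eliminations no jobs are left. Lemmas~\ref{lem:routes}, \ref{lem:initial}, \ref{lem:regular} and~\ref{lem:elim} give our structural result.

\begin{theorem}\label{thm:structure}
For every feasible instance there is a regular system $\calS^\ast$ with no jobs and at most $2n+2$ anchors such that
$\Idle(g)=\Idle_{\calS^\ast}(g)$ for all $g\ge 0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimizing the Number of Gaps}
\label{sec:gaps}

In $\calS^\ast$ a route of cost $0$ consists of jumps only. The minimum number of gaps is therefore the number of jumps in which
the orbit of $0$ reaches the last position of $\calS^\ast$. It remains to compute this orbit quickly.

\paragraph{A simple algorithm.}
If $\nu$ is stored in an array, then $S$, $s$ and $\nu'$ can be computed in one left-to-right pass. This gives the minimum number of gaps in time
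$O(P(X+n))$, which for unit jobs and a horizon of length $O(n)$ is already $O(n^2)$.

\paragraph{A faster algorithm.}
To remove the dependence on $X$ we store only the orbits of the anchors. Each orbit is a persistent sequence that stops at its first occurrence of $X$;
later indices are understood to refer to $X$. With each term $y$ we store its \emph{slack} $e(y)=\nxt(y)-y$, where $e(X)=\infty$.
Note that $y+1\in A$ exactly when $e(y)=1$.

The orbits can have $\Theta(n^2)$ terms in total, so we cannot afford to rewrite them for each job. The next lemma shows that we do not have to.
We keep the notation of Section~\ref{sec:elim}. Fix an anchor $a\in A$ with orbit $y_0,y_1,\ldots$, and define two indices:
\begin{align*}
\alpha \;&=\; \begin{cases}
\min\{g : y_g\ge\ell\} & \text{if } a\le\ell,\\
\min\{g : y_g=\nu^g(s(a-1))\} & \text{if } a>\ell,
\end{cases}\\[3pt]
\beta \;&=\; \min\{g\ge\alpha : y_g\ge h \text{ or } y_g+1\in A\}.
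\end{align*}
Both exist, because all orbits reach $X$.

\begin{lemma}\label{lem:orbits}
Let $y'_0,y'_1,\ldots$ be the orbit of $\kappa(a)$ in $\calS'$.
\begin{description}
\item[(i)] For $g<\alpha$ we have $y'_g=\kappa(y_g)$, with slack $e(y_g)$.
\item[(ii)] For $\alpha\le g<\beta$ we have $y'_g=y_g$, with slack $e(y_g)-1$.
\item[(iii)] If $y_\beta\ge h$, then for $g\ge\beta$ we have $y'_g=y_g-1$, with slack $e(y_g)$.
Otherwise $b=y_\beta+1$ is an anchor larger than $a$, and $y'_\beta,y'_{\beta+1},\ldots$ is the orbit of $\kappa(b)$ in $\calS'$.
\end{description}
\end{lemma}

\begin{proof}
We first show that $y'_g=\kappa(y_g)$ for $g<\alpha$, and that
\begin{equation}
y_g\in S,\qquad y_g\ge\ell,\qquad y'_g=\mu(y_g)
\label{eq:lead}
\end{equation}
holds for $g=\alpha$. If $a\le\ell$, this follows directly from the first case of~(\ref{eq:newmap}).

For $a>\ell$, let $\sigma_g=\nu^g(s(a-1))$. By (S1), $\sigma_g\in S$. Also $\sigma_g<y_g$ for $g<\alpha$. We claim that for $g<\alpha$ we have
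$y'_g=y_g-1$ and $s(y_g-1)=\sigma_g$. This is true for $g=0$. If it is true for $g$, then~(\ref{eq:newmap}) gives
\[
y'_{g+1}\;=\;\max\{y_{g+1}-1,\ \mu(\sigma_{g+1})\}.
\]
If $g+1<\alpha$, this maximum is $y_{g+1}-1$, and $s(y_{g+1}-1)=\sigma_{g+1}$ by (S2).
If $g+1=\alpha$, then $\sigma_\alpha=y_\alpha$ and the maximum is $\mu(y_\alpha)$. This proves the claim, and also~(\ref{eq:lead}) for $g=\alpha$.

Next, suppose that~(\ref{eq:lead}) holds for some $g$ with $\alpha\le g<\beta$, and write $y=y_g$. Then $y<h$, so $y'_g=y$, and
$y'_{g+1}=\max\{\nu(y+1)-1,\mu(\nu(y))\}$. Since $y+1\notin A$, condition (A2) says that $\nu(y+1)-1$ either equals $\nu(y)-1$, or equals $\nu(y)$ and is smaller than $h$.
Either way it is at most $\mu(\nu(y))$. So~(\ref{eq:lead}) holds for $g+1$. This gives the positions in (ii), as well as $y'_\beta=\mu(y_\beta)$.

If $y_\beta<h$ then $b=y_\beta+1\in A$, $b>a$, and $y'_\beta=y_\beta=\kappa(b)$. If $y_\beta\ge h$ then $y'_\beta=y_\beta-1$.
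For any $y\ge h$ we have $\mu(\nu(s(y-1)))\le\mu(\nu(y))=\nu(y)-1$, and so $\nu'(y-1)=\nu(y)-1$. This gives the positions in (iii).

Finally we check the slacks. A term smaller than $\ell$ stays in place, and so does its next anchor. A term larger than $\ell$ that decreases by $1$
moves together with its next anchor. A term in (ii) stays in place, while its next anchor, which is at distance at least $2$, decreases by $1$.
\end{proof}

In part (i), either all terms are unchanged (if $a\le\ell$) or all decrease by $1$ (if $a>\ell$). So, once $\alpha$ and $\beta$ are known, the new orbit is
obtained by a constant number of operations on persistent sequences.

\paragraph{Finding the indices.}
Given $\alpha$, we find $\beta$ by one search for a position that is at least $h$ and one search for slack $1$. For $a\le\ell$, one search also gives $\alpha$.

For $a>\ell$ we need $s(a-1)$. Let $w$ be the number of anchors that are at most $\ell$. From the orbit of each of them take the first term that is at least $\ell$, and
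sort these terms as $x_0\le x_1\le\cdots\le x_{w-1}$. Then $x_0=\ell$. Each $x_i$ equals $\ell$ or is the image of a position smaller than $\ell$, so $x_{w-1}\le\nu(x_0)$. Hence the sequence
\[
z_{qw+i}\;=\;\nu^q(x_i),\qquad q=0,1,\ldots,\quad i=0,\ldots,w-1,
\]
is non-decreasing. Its values form the set $S\cap[\ell,X]$, it reaches $X$ within $O(n^2)$ terms, and any term can be read from a stored orbit in time $O(\log n)$.
So for any $x\ge\ell$, binary search finds in time $O(\log^2 n)$ an index $m$ with $z_m=s(x)$. Then $\nu^g(s(x))=z_{m+gw}$ for all $g$.

We apply this to $x=a-1$. Two orbits that meet stay together, so a second binary search, over $g$, finds $\alpha$ in time $O(\log^2 n)$.

\myparagraph{Algorithm {\sc Eliminate}.}
Build $\calS_0$ and the orbits of its anchors. While the current system has a job, do the following.
Choose a job $k$ whose window ends first, and compute $x_0,\ldots,x_{w-1}$. For each anchor $a$, from right to left, find $\alpha$ and $\beta$
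and assemble the orbit of $\kappa(a)$ by Lemma~\ref{lem:orbits}. Then remove $k$ and update the anchors and the windows.
When no jobs are left, return the orbits of $\calS^\ast$.

\medskip
The right-to-left order ensures that the orbit of $\kappa(b)$ in Lemma~\ref{lem:orbits}(iii) is available when it is needed.
In $\calS_0$ the map $\nu$ is constant from each anchor up to the position before the next one, so the initial orbits can be built in time $O(n^2\log n)$.
There are always $O(n)$ anchors and at most $n$ different windows. One elimination thus takes time $O(n\log^2 n)$, and the algorithm runs in time $O(nP\log^2 n)$.

\paragraph{Recovering the schedule.}
We keep all versions of the orbits and undo the eliminations in reverse order. A route is represented by the list of its jumps.
We start from a normal route in $\calS^\ast$ with $O(n)$ jumps, and the number of jumps will never grow.

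Given a normal route in $\calS'$, we follow part $(\Leftarrow)$ of the proof of Lemma~\ref{lem:elim}, maintaining the jump lists of $R$ and $Q$.
These lists do not depend on which jobs serve the steps. We store them with backward pointers, so copying a list or appending to it takes constant time.
A maximal sequence of steps from $x$ to $x'$ is handled at once. If $x<\ell\le x'$, the list of $R$ becomes that of $Q$. If $s(x')>\max(x,\ell)$,
the list of $Q$ becomes that of $R$. For a jump from $x$ to $x'$, Case~3 needs only $s(x)$, $s(x')$ and $t=\nu(s(x))$.
For $x\ge\ell$ we get $s(x)$ and $t$ from the sequence $(z_m)$, and $s(x')$ is found in the same way. For $x<\ell$, the position $x$ lies on the orbit of an anchor in $\calS'$. By Lemma~\ref{lem:orbits}
it has the same index on the orbit of this anchor in $\calS$, where we read $t=\nu(x)$.

This produces a route in $\calS$ with no more jumps and no larger cost, which we make normal using~(\ref{eq:normalize}).
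Undoing one elimination takes time $O(n\log^2 n)$. On reaching $\calS_0$ we apply Lemma~\ref{lem:routes}.
If the starting route follows the orbit of $0$ in $\calS^\ast$, the result is a schedule with the fewest gaps. We have proved the following.

\begin{theorem}\label{thm:gaps}
A schedule of $n$ unit jobs with the minimum number of gaps can be computed in time $O(n^2\log^2 n)$.
For $n$ preemptive jobs of total length $P$, it can be computed in time $O(nP\log^2 n)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimizing Energy}
\label{sec:energy}

The system $\calS^\ast$ does not depend on $L$. In this section and the next, $X$, $\nu$ and $A$ refer to $\calS^\ast$.
By~(\ref{eq:energy}) and Theorem~\ref{thm:structure}, $\Energy(L)$ is the minimum weight of a route to $X$ in which a step weighs $1$ and a jump weighs $L$.
By Lemma~\ref{lem:normal}, we need to consider only normal routes.

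A normal route splits into pieces of the following form. Each piece starts at an anchor $a$, makes $g\ge 0$ jumps to $y=\nu^g(a)$, and, unless $y=X$, continues by steps to $\nxt(y)$.
We therefore build a directed graph on the anchors. For each anchor $a<X$ and each stored term $y=\nu^g(a)$, it has an arc from $a$ to $\nxt(y)$ of weight $Lg+e(y)$ if $y<X$,
and an arc from $a$ to $X$ of weight $Lg$ if $y=X$. Every path from $0$ to $X$ gives a normal route of the same weight, so $\Energy(L)$ is the weight of a shortest such path.

The graph is acyclic and has $O(n^2)$ arcs. It can be built from the orbits in time $O(n^2\log n)$, and a shortest path is found in time $O(n^2)$.
The corresponding route has $O(n)$ jumps, by (A1), and we turn it into a schedule as in Section~\ref{sec:gaps}.
If the route has cost $c$ and $g$ jumps, this schedule has energy at most $c+Lg=\Energy(L)$.

\begin{theorem}\label{thm:energy}
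For any wake-up cost $L\ge 0$, a minimum-energy schedule of $n$ unit jobs can be computed in time $O(n^2\log^2 n)$.
For $n$ preemptive jobs of total length $P$, it can be computed in time $O(nP\log^2 n)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimizing Idle Time with a Budget for Gaps}
\label{sec:budget}

We now look at the whole function $\Idle$. For $x<X$, let $I_x$ be the interval of slots $(x,\nu(x)]$ in $\calS^\ast$.
Then $\Idle(g)$ is the minimum number of slots left uncovered by at most $g$ of these intervals.
Indeed, the slots passed by a jump from $x$ lie in $I_x$. Conversely, given $g$ intervals, we build a route from left to right.
At position $y$ we jump to $\nu(x)\le\nu(y)$ if slot $y+1$ lies in a chosen interval $I_x$, and otherwise we make a step. Each interval is used at most once.

This covering problem is the integer version of the linear program
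\[
\text{minimize}\ \ \sum_{y=1}^{X}u_y
\qquad\text{subject to}\qquad
u_y+\sum_{x:\,y\in I_x}v_x\;\ge\;1\ \ (1\le y\le X),\qquad \sum_x v_x\le g,\qquad u,v\ge 0 .
\]
Since $\nu$ is non-decreasing, the variables $v_x$ that appear in any one constraint have consecutive indices.
A $0/1$ matrix with consecutive ones in each row is totally unimodular, and it remains so when we add unit columns or negate rows (see~\cite{Sch86}).
For integer $g$ the program thus has an integral optimal solution, and its value is $\Idle(g)$.
The value of a minimization linear program is a convex function of its right-hand side, so we obtain the following theorem.

\begin{theorem}\label{thm:convex}
For every feasible instance of preemptive jobs of arbitrary lengths, and all $g\ge 1$,
\[
\Idle(g-1)-\Idle(g)\;\ge\;\Idle(g)-\Idle(g+1).
\]
\end{theorem}

In other words, each additional period of sleep saves no more idle time than the previous one.
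It follows that a given budget $g$ attains the minimum in~(\ref{eq:energy}) for $L=\Idle(g)-\Idle(g+1)$, which is an integer in $[0,X]$. Hence
\[
\Idle(g)\;=\;\max_{L\in\{0,\ldots,X\}}\{\Energy(L)-Lg\}.
\]
The expression being maximized is concave in $L$. So, after running Algorithm {\sc Eliminate} once, we can compute $\Idle(g)$ for any $g$
by binary search, with $O(\log(X+2))$ shortest-path computations of time $O(n^2)$ each.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}
\label{sec:final}

We have shown that minimum-gap and minimum-energy scheduling on one processor reduce to interval covering, and that
for unit jobs both problems can be solved in time $O(n^2\log^2 n)$. We leave the following questions open.
\begin{itemize}
\item Is there a subquadratic algorithm for unit jobs? Our algorithm visits every anchor for every job, and we know of no lower bound that makes this necessary.
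\item Can jobs of arbitrary length be handled in near-quadratic time, independently of $P$? Theorem~\ref{thm:structure} holds for them,
but we do not know how to perform the $p_j$ eliminations for one job in a single near-linear step.
\item Does elimination apply to other problems from~\cite{CGLN}, such as maximizing throughput with a budget for gaps?
There, jobs may be rejected, so a gap can contain whole windows and Lemma~\ref{lem:routes} has to be replaced.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
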